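# A short proof of the Bressan–Zheng theorem via a cubic Dirac system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the variational wave equation $u_{tt}-c(u)(c(u)u_x)_x=0$ has global conservative solutions for all data of finite energy. It yields all the regularity, stability and conservation properties stated by Bressan and Zheng. Taking square roots of the characteristic Jacobians turns the equation into a Dirac system $a_\eta=Vb$, $b_\xi=Va$ with a scalar potential $V$. The conservation laws become the product rule. The singularities are handled by one observation: $V=0$ almost everywhere on the set where the characteristic coordinates degenerate.

## 1. Introduction

Consider the Cauchy problem
$$u_{tt}-c(u)\big(c(u)u_x\big)_x=0,\qquad u(0,\cdot)=u_0,\quad u_t(0,\cdot)=u_1. \tag{1}$$
Throughout, $c:\mathbb R\to[\kappa^{-1},\kappa]$ has a locally Lipschitz derivative, which need not be bounded. The data have *finite energy*: $u_0$ is locally absolutely continuous and $u_0',u_1\in L^2(\mathbb R)$. Put
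$$E_0=\tfrac12\int\big(u_1^2+c(u_0)^2(u_0')^2\big)\,dx .$$

**Theorem.** *To all finite-energy data one can assign a function $u:\mathbb R^2\to\mathbb R$ and positive Radon measures $(\mu_t)_{t\in\mathbb R}$ on $\mathbb R$ with the following properties.*

**(A)** *The function $u$ is Hölder continuous with exponent $1/2$. For $1\le p<2$, the map $t\mapsto u(t,\cdot)$ is $C^1$ and the map $t\mapsto u_x(t,\cdot)$ is continuous, with values in $L^p_{\rm loc}$. The first initial condition holds pointwise and the second in $L^p_{\rm loc}$. Moreover $\|u(t,\cdot)-u(s,\cdot)\|_{L^2}\le\sqrt{2E_0}\,|t-s|$, and*
$$\iint\big[\phi_tu_t-(c(u)\phi)_x\,c(u)u_x\big]\,dx\,dt=0\qquad\text{for all }\phi\in C^1_c(\mathbb R^2). \tag{2}$$

**(B)** *For every $t$, $\frac12\int(u_t^2+c(u)^2u_x^2)\,dx\le E_0$. If $(u_0^n)'\to u_0'$ and $u_1^n\to u_1$ in $L^2$, and $u_0^n\to u_0$ locally uniformly, then $u^n\to u$ locally uniformly on $\mathbb R^2$.*

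**(C)** *The family $\mu_t$ is weakly continuous in $t$, and:*

1. *$\mu_t(\mathbb R)=E_0$ for every $t$;*
2. *for every $t$, the absolutely continuous part of $\mu_t$ has density $\frac12(u_t^2+c(u)^2u_x^2)$;*
3. *for almost every $t$, the singular part of $\mu_t$ is concentrated on $\{x:c'(u(t,x))=0\}$.*

### Previous results

Smooth solutions of (1) can break down in finite time [GHZ]. For smooth $c$, parts (A), (B) and (C) are due to Bressan and Zheng and contain Theorems 1, 2 and 3 of [BZ]. The proof there solves a trigonometric semilinear system in energy-dependent characteristic coordinates, and assumes along the way that $c'$ is bounded.

Holden and Raynaud [HR] gave a second construction, based on five second-order equations subject to algebraic constraints. It also allows initially concentrated energy and yields a semigroup. Later work such as [GR, GG] follows it. Both constructions prescribe the data on a curve that depends on the data, and recover the solution from level curves of the time function. Bressan, Chen and Zhang [BCZ] proved uniqueness of conservative solutions. We do not reprove uniqueness or the semigroup property.

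### What is new

The contribution is the proof. To motivate it, take a smooth solution and put
$$R=cu_x+u_t,\qquad S=cu_x-u_t.$$
(Our $S$ has the opposite sign to that of [BZ].) Let $(T,X)(\xi,\eta)$ be the point where the backward characteristic from $(0,\xi)$ meets the forward characteristic from $(0,\eta)$. Set
$$U=u(T,X),\qquad a=\sqrt{X_\xi}\,(1,R),\qquad b=\sqrt{X_\eta}\,(1,S).$$
In these variables (1) becomes
$$a_\eta=Vb,\qquad b_\xi=Va,\qquad U_\xi=\frac{a_1a_2}{c(U)}, \tag{3}$$
where
$$V=k(U)\,(a_1b_2+a_2b_1),\qquad k=\frac{c'}{4c^2}.$$
The proof starts from (3) and does not use this derivation. In particular, $a_1$ and $b_1$ may vanish and change sign.

To my knowledge, the reduction to (3) is new. It has two consequences that drive the proof. The first is
$$(a_ia_j)_\eta=V(a_ib_j+a_jb_i)=(b_ib_j)_\xi, \tag{4}$$
which holds whatever the scalar $V$ is. The second is that $V=0$ a.e. on $\{a_1b_1=0\}$ (Lemma 3). This makes $a$ and $b$ continuous functions of *physical* time along almost every characteristic of their respective families. Statements about every time then follow by dominated convergence, with no level curves and no approximation by smooth solutions.

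| Task | In [BZ] | Here |
|---|---|---|
| Compatibility for $x$, $u$ and the energy | Separate trigonometric computations | Identity (4) |
| Global solvability | Truncation, contraction and a continuation argument | One contraction, since truncating $V$ preserves (4) |
| $u$ is single-valued and Hölder | Paths in level sets, then a separate estimate | One Cauchy–Schwarz inequality |
| Regularity in time | Estimates between level curves, a covering argument, smooth approximation | Weak convergence and convergence of norms |
| Property (C3) | An interaction potential and a density-point argument | One line from Lemma 3 |

Several ingredients are borrowed. Characteristic coordinates, the weighted contraction, the a priori bound from a closed form, and the use of the equations on the degenerate set all occur in [BZ]. Potentials and push-forward energy measures are used in [HR], and our Hölder estimate is close to one in [GG, §2]. The square root of a Jacobian was used by Lenells [Len] for the Hunter–Saxton equation and by Lee [Lee] for the Camassa–Holm equation. Identities like (4) underlie the generalized Weierstrass representation of surfaces [K]. Bounding solutions of one-dimensional Dirac equations through charge conservation goes back to Delgado [D].

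### Conventions

All functions are Borel, and integrals $\int_\eta^\xi$ are oriented. An equation $F_\xi=f$ means that $F(\cdot,\eta)$ is a primitive of $f(\cdot,\eta)$ for *every* $\eta$, and similarly for $F_\eta=g$. The functions $c,c',k$ are evaluated at $U$ in the $(\xi,\eta)$-plane and at $u$ in the $(t,x)$-plane. The push-forward of a measure $\nu$ by a map $y$ is $y_\#\nu$.

Only textbook analysis is used. This includes two facts about an absolutely continuous function of one variable: its derivative vanishes a.e. on its zero set, and if it is monotone it may be used as a substitution in a Lebesgue integral.

## 2. Solving the Dirac system

Fix everywhere finite representatives of $R_0=c(u_0)u_0'+u_1$ and $S_0=c(u_0)u_0'-u_1$. Then $\int(R_0^2+S_0^2)\,dx=4E_0$. We prescribe data on the diagonal:
$$(a,b,U)(s,s)=(a^0,b^0,u_0)(s),\qquad a^0=\frac{(1,R_0)}{\sqrt2},\quad b^0=\frac{(1,S_0)}{\sqrt2}. \tag{5}$$

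Let $I$ be a compact interval. Call a pair $(f,g)$ of functions on $I^2$ *closed* if $f_\eta=g_\xi=h$ for some $h\in L^1(I^2)$, and $|f|\le\omega(\xi)$, $|g|\le\omega(\eta)$ for some $\omega\in L^1(I)$. A pair on $\mathbb R^2$ is closed if it is closed on every such square.

**Lemma 1.** *A closed pair satisfies*
$$\int_\eta^\xi\big[f(s,\eta)+g(\xi,s)\big]\,ds=\int_\eta^\xi(f+g)(s,s)\,ds. \tag{6}$$
*For each primitive $F^0$ of $s\mapsto(f+g)(s,s)$, it has a continuous potential $F$ with $F_\xi=f$, $F_\eta=g$ and $F(s,s)=F^0(s)$.*

*Proof.* Integrating $h$ in both orders over the triangle with vertices $(\eta,\eta)$, $(\xi,\eta)$, $(\xi,\xi)$ gives (6). We may therefore set
$$F(\xi,\eta)=F^0(\eta)+\int_\eta^\xi f(s,\eta)\,ds=F^0(\xi)-\int_\eta^\xi g(\xi,s)\,ds .$$
These formulas give the two derivatives, and the bounds by $\omega$ give continuity. ∎

A *weight* is a function $m:I\to(0,\infty)$ in $L^2(I)$ with $m\ge\max(|a^0|,|b^0|)$ everywhere. Given a weight, write
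$$z=(\alpha,\beta,U)=\Big(\frac a{m(\xi)},\frac b{m(\eta)},U\Big),\qquad z^0=(\alpha^0,\beta^0,u_0)=\Big(\frac{a^0}m,\frac{b^0}m,u_0\Big).$$

**Proposition 2.** *Let $m$ be a weight, and suppose $\int_Im^2\le N$ and $\max_I|u_0|\le N$. Then (3), (5) has exactly one solution on $I^2$ with $z$ bounded. It satisfies $\sup|z|\le C$, where $C$ depends only on $N$ and $c$. If other data satisfy these hypotheses with the same $m$ and $N$, then $\sup|z-\tilde z|\le C\sup|z^0-\tilde z^0|$.*

*Proof.* Let $Q_1,Q_2,Q_3$ be the right-hand sides in (3), as locally Lipschitz functions of $(a,b,U)\in\mathbb R^5$. By their homogeneity in $a$ and in $b$, the problem is the case $\theta\equiv1$ of
$$\begin{aligned}
\alpha(\xi,\eta)&=\alpha^0(\xi)-\int_\eta^\xi(\theta Q_1)(z(\xi,s))\,m(s)^2\,ds,\\
\beta(\xi,\eta)&=\beta^0(\eta)+\int_\eta^\xi(\theta Q_2)(z(s,\eta))\,m(s)^2\,ds,\\
U(\xi,\eta)&=u_0(\eta)+\int_\eta^\xi(\theta Q_3)(z(s,\eta))\,m(s)^2\,ds.
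\end{aligned}$$
Take instead a cutoff $\theta\in C_c^\infty(\mathbb R^5;[0,1])$. The $\theta Q_i$ are then bounded and have a common Lipschitz constant $L\ge1$. On bounded Borel functions use the complete norm
$$\|z\|=\sup_{I^2}e^{-6L\rho}|z|,\qquad \rho(\xi,\eta)=\Big|\int_\eta^\xi m^2\Big|\le N.$$
The integral of $e^{6L\rho}m(s)^2$ along either segment of integration is at most $e^{6L\rho(\xi,\eta)}/(6L)$. So the right-hand sides define a contraction with constant $1/2$. Its fixed points for two sets of data satisfy
$$\sup|z-\tilde z|\le4e^{6LN}\sup|z^0-\tilde z^0|.$$

We now bound the fixed point independently of $\theta$. It satisfies $a_\eta=\theta Vb$ and $b_\xi=\theta Va$, so (4) holds with $\theta V$ in place of $V$. Hence $(|a|^2,|b|^2)$ is closed, and (6) gives
$$\Big|\int_\eta^\xi\big(|a(s,\eta)|^2+|b(\xi,s)|^2\big)\,ds\Big|\le2N .$$
It follows that $|U|\le(1+\kappa)N$. Let $K$ be the maximum of $|k|$ on this range. Then $|a_\eta|\le K|b|^2|a|$ and $|b_\xi|\le K|a|^2|b|$, and Gronwall's inequality yields $|\alpha|,|\beta|\le e^{2KN}$.

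Choose $\theta=1$ on the compact set defined by these three bounds. The fixed point then solves (3), and all constants depend only on $N$ and $c$. Finally, any two solutions with bounded $z$ solve the same truncated problem for a suitable $\theta$, so they coincide. ∎

From now on let $m=|a^0|+|b^0|\in L^2_{\rm loc}$. By uniqueness, the solutions on different squares fit together to a solution on $\mathbb R^2$. On each bounded set,
$$|a|\le Cm(\xi),\qquad |b|\le Cm(\eta),\qquad |U|\le C. \tag{7}$$

## 3. The function $u$

### Potentials

By (4) and (7), each pair $(a_ia_j,b_ib_j)$ is closed. Let $\Phi$ be a primitive of $c$. For $ij=11,12,22$, Lemma 1 gives potentials $X,W,H$ with diagonal values
$$X(s,s)=s,\qquad W(s,s)=\Phi(u_0(s)),\qquad H(s,s)=\tfrac12\int_{-\infty}^s(R_0^2+S_0^2).$$
The functions $W$ and $\Phi(U)$ have the same $\xi$-derivative and the same diagonal values, so they are equal. Thus $U$ is continuous and $U_\eta=b_1b_2/c$. Consequently
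$$\Big(\frac{a_1^2}c\Big)_\eta+\Big(\frac{b_1^2}c\Big)_\xi=\frac{a_1b_1}c\Big(4V-\frac{c'}{c^2}(a_1b_2+a_2b_1)\Big)=0 .$$
So $(a_1^2/c,-b_1^2/c)$ is closed too. Let $T$ be its potential vanishing on the diagonal. In summary,
$$\begin{aligned}
T_\xi&=a_1^2/c,& X_\xi&=a_1^2,& U_\xi&=a_1a_2/c,& H_\xi&=a_2^2,\\
T_\eta&=-b_1^2/c,\quad& X_\eta&=b_1^2,\quad& U_\eta&=b_1b_2/c,\quad& H_\eta&=b_2^2 .
\end{aligned} \tag{8}$$
Equations (3) and (8) are invariant under exchanging $(\xi,a,T)$ with $(\eta,b,-T)$. This is the symmetry used below.

Since $H$ is nondecreasing in both variables, its diagonal values give $0\le H\le2E_0$. Integrating (8) from the diagonal gives
$$X-\eta=\int_\eta^\xi a_1^2(s,\eta)\,ds,\qquad T=\int_\eta^\xi\frac{a_1^2}c(s,\eta)\,ds, \tag{9}$$
and likewise $\xi-X=\int_\eta^\xi b_1^2(\xi,s)\,ds$ and $T=\int_\eta^\xi(b_1^2/c)(\xi,s)\,ds$. Hence
$$|X-\xi|\le\kappa|T|,\qquad|X-\eta|\le\kappa|T|,\qquad(\xi-\eta)\,T\ge0. \tag{10}$$
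In particular the map $P=(T,X)$ is proper, and $T$ maps every horizontal or vertical line monotonically onto $\mathbb R$.

### Characteristics

The map $(\xi,\eta)\mapsto(T,\xi)$ is continuous, proper and onto $\mathbb R^2$, so it is a quotient map. Its fibres are points or vertical segments. On such a segment $b_1=0$ a.e., so $X$ is constant. Therefore
$$x^-\big(T(\xi,\eta),\xi\big)=X(\xi,\eta)$$
defines a continuous function $x^-(t,\xi)$.

This function is nondecreasing in $\xi$. Indeed, let $T(\xi,\eta)=t$ and $\xi'>\xi$. Then $T(\xi',\eta)\ge t$, so $T(\xi',\eta')=t$ for some $\eta'\ge\eta$, and $X(\xi',\eta')\ge X(\xi,\eta)$.

Since $|x^-(t,\xi)-\xi|\le\kappa|t|$, each map $x^-(t,\cdot)$ is onto $\mathbb R$. Hence $P$ is onto $\mathbb R^2$. Define $x^+(t,\eta)$ symmetrically.

### Definition of $u$

Join any two points of the $(\xi,\eta)$-plane by a horizontal segment followed by a vertical one. Write $\Delta$ for the increment between the two points, and let
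$$\ell=\int\big(a_1^2|d\xi|+b_1^2|d\eta|\big)$$
along this path. If $\Delta\xi\,\Delta\eta\ge0$, then $X$ is monotone along the path and $\ell=|\Delta X|$. Otherwise $T$ is monotone and $\ell\le\kappa|\Delta T|$.

On each of the two segments $H$ changes by at most $2E_0$, so $\int(a_2^2|d\xi|+b_2^2|d\eta|)\le4E_0$. By (8) and Cauchy–Schwarz,
$$|\Delta U|^2\le4\kappa^2E_0\big(|\Delta X|+\kappa|\Delta T|\big). \tag{11}$$
Since $P$ is onto, there is a unique function $u$ on $\mathbb R^2$ with
$$u\circ P=U.$$
By (11) it is Hölder continuous with exponent $1/2$. Also $u(0,s)=U(s,s)=u_0(s)$.

### Continuous dependence

Let the data converge as in (B), and let $\Omega\subset\mathbb R^2$ be bounded. Choose $I$ with $P^{-1}(\Omega)\subset I^2$, and put
$$e_n=|a^{0,n}-a^0|+|b^{0,n}-b^0|,\qquad \delta_n=\|e_n\|_{L^2(I)}+\max_I|u_0^n-u_0|+\tfrac1n .$$
Then $\delta_n\to0$. Once $\delta_n\le1$, the function $m_n=m+e_n/\delta_n$ is a weight for both sets of data, and $\|m_n\|_{L^2(I)}\le\|m\|_{L^2(I)}+1$. With this weight, the normalized data $z^0$ differ by at most $2\delta_n$. Proposition 2 gives, on $I^2$,
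$$|U^n-U|\le C\delta_n,\qquad|a^n-a|\le C\delta_nm_n(\xi),\qquad|a^n|+|a|\le Cm_n(\xi),$$
with $C$ independent of $n$. By (9), $|P^n-P|\le C\delta_n$ there.

The energies $E_0^n$ are bounded, so by (11) the $u^n$ have a common Hölder constant. Thus on $I^2$,
$$|u^n\circ P-u\circ P|\le|u^n\circ P-u^n\circ P^n|+|U^n-U|\le C\delta_n^{1/2}.$$
Hence $u^n\to u$ uniformly on $\Omega$.

## 4. The solution at a fixed time

The Jacobian of $P$ is
$$J=T_\xi X_\eta-T_\eta X_\xi=2a_1^2b_1^2/c.$$
It may vanish on a set of positive measure. The next lemma is all we need to know about that set.

**Lemma 3.** *$V=0$ almost everywhere on $\{J=0\}$.*

*Proof.* On each vertical line, the derivative $Vb_1$ of $a_1$ vanishes a.e. on $\{a_1=0\}$. On that set $V=ka_2b_1$, so $V^2=ka_2\cdot Vb_1=0$ a.e. The set $\{b_1=0\}$ is symmetric. ∎

### Time as the parameter along characteristics

The function $\hat\eta(t,\xi)=\min\{\eta:T(\xi,\eta)=t\}$ is lower semicontinuous, hence Borel. Put
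$$A(t,\xi)=a\big(\xi,\hat\eta(t,\xi)\big),$$
and define $B(t,\eta)$ from $b$ symmetrically. By (10), $A(0,\xi)=a^0(\xi)$ and $x^-(0,\xi)=\xi$.

By Lemma 3 and Fubini's theorem, for a.e. $\xi$ the derivative $a_\eta=Vb$ vanishes at a.e. $\eta$ with $b_1=0$. For such $\xi$, the function $a(\xi,\cdot)$ is constant on the fibres of the quotient map $T(\xi,\cdot)$. Thus, **for a.e. $\xi$, the function $A(\cdot,\xi)$ is continuous and $A(T(\xi,\eta),\xi)=a(\xi,\eta)$ for all $\eta$.**

This has two consequences. First, the measures
$$M_{ij}(t)=x^-(t,\cdot)_\#\big(2A_iA_j(t,\xi)\,d\xi\big)$$
are continuous in $t$ when tested against $C_c(\mathbb R)$. This is dominated convergence: for bounded $t$, (10) confines the relevant points $(\xi,\hat\eta)$ to a bounded set, where $|A|\le Cm(\xi)$.

Second, the substitution $t=T(\xi,\eta)$ at fixed $\xi$ gives
$$\iint G(t,x^-,A)\,d\xi\,dt=\iint G(T,X,a)\,\frac{b_1^2}c\,d\xi\,d\eta \tag{12}$$
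whenever $G\ge0$ or either side converges absolutely. The symmetric formula holds for $x^+$ and $B$.

### Integration by parts

Let $\phi\in C_c^1(\mathbb R^2)$. By (8),
$$(\phi\circ P)_\xi=(\phi_t+c\phi_x)\frac{a_1^2}c,\qquad(\phi\circ P)_\eta=-(\phi_t-c\phi_x)\frac{b_1^2}c. \tag{13}$$
Here and below, functions of $(t,x)$ that appear in the $(\xi,\eta)$-plane are evaluated at $P$.

Let $\psi$ be $\phi\circ P$ or $U\cdot(\phi\circ P)$. It has compact support because $P$ is proper, and $|\psi_\xi|\le Cm(\xi)^2$, $|\psi_\eta|\le Cm(\eta)^2$. For a closed pair with $f_\eta=g_\xi=h$, integration by parts along horizontal and vertical lines gives
$$\iint\psi_\xi\,g=-\iint\psi\,h=\iint\psi_\eta\,f, \tag{14}$$
and all three integrals converge absolutely.

**Lemma 4.** *There is a Borel function $R(t,x)$, with $R(0,\cdot)=R_0$, such that for every $t$ we have $A_2=R(t,x^-)A_1$ a.e. on $\{\xi:A_1\ne0\}$, and*
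$$M_{11}(t)=dx,\qquad M_{12}(t)=R\,dx,\qquad M_{22}(t)=R^2dx+\sigma_t^-. \tag{15}$$
*Here $\sigma_t^-=x^-(t,\cdot)_\#\big(2A_2^2\,\mathbf 1_{\{A_1=0\}}\,d\xi\big)$ is concentrated on a Lebesgue null set $Z_t$.*

*Proof.* Apply (14) to $(a_1^2,b_1^2)$ and $\psi=\phi\circ P$. By (13) and (12),
$$0=\iint\phi_t\,J\,d\xi\,d\eta=\iint\phi_t\,dM_{11}(t)\,dt .$$
Take $\phi=\chi(t)\varphi(x)$. The continuous function $t\mapsto\int\varphi\,dM_{11}(t)$ then has zero distributional derivative, so it is constant. Thus $M_{11}(t)=M_{11}(0)=dx$.

The function $\hat\xi(t,x)=\min\{\xi:x^-(t,\xi)=x\}$ is lower semicontinuous. Set
$$R(t,x)=\frac{A_2}{A_1}\big(t,\hat\xi(t,x)\big),$$
with $R=0$ where the denominator vanishes. Then $R(0,\cdot)=R_0$.

Fix $t$. Let $Z_t$ consist of the points with more than one preimage under $x^-(t,\cdot)$, together with those whose unique preimage has $A_1=0$. Points of the first kind form a countable set, by monotonicity. Points of the second kind form a null set, because $M_{11}(t)=dx$. So $Z_t$ is null.

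Using $M_{11}(t)=dx$ again, we see that $A_1=0$ a.e. on the preimage of $Z_t$. Outside that preimage, $A_1\ne0$ and $A_2=R(t,x^-)A_1$ by definition. Splitting $M_{12}$ and $M_{22}$ accordingly proves the remaining assertions. ∎

By symmetry we obtain $S(t,x)$ and $\sigma_t^+$ from $B$ and $x^+$, with $S(0,\cdot)=S_0$. Lemma 4 and (12) now give the change of variables formula
$$\iint(G\circ P)\,J\,d\xi\,d\eta=\iint G\,dx\,dt\qquad(G\ge0\text{ or }G\in L^1). \tag{16}$$
They also give
$$a_2=Ra_1,\qquad b_2=Sb_1\qquad\text{a.e. on }\{J>0\}. \tag{17}$$
For the first identity in (17), apply (12) to the indicator of $\{(t,x,A):A_1\ne0,\ A_2\ne R(t,x)A_1\}$. The second is symmetric.

## 5. Proof of the theorem

Hölder continuity, the first initial condition and continuous dependence were proved in Section 3. Define
$$\nu_t^-=R^2dx+\sigma_t^-,\qquad\nu_t^+=S^2dx+\sigma_t^+,\qquad\mu_t=\tfrac14(\nu_t^-+\nu_t^+).$$
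Since $\nu_t^-=M_{22}(t)$, and symmetrically for $\nu_t^+$, these measures are continuous in $t$ against $C_c(\mathbb R)$. Also $\sigma_0^\pm=0$, so $\mu_0(\mathbb R)=E_0$.

### Step 1. Conservation of energy

Apply (14) to $(a_2^2,b_2^2)$ and $\psi=\phi\circ P$. By (13) and (12),
$$\iint(\phi_t-c\phi_x)\,d\nu_t^-\,dt+\iint(\phi_t+c\phi_x)\,d\nu_t^+\,dt=0. \tag{18}$$
Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
$$\zeta(t,x)=\vartheta\big(\sqrt{1+x^2}+\kappa t-n\big),$$
so that $\zeta_t\pm c\zeta_x\le0$. Taking $\phi=\chi(t)\zeta$ with $\chi\ge0$ in (18) shows that the continuous function $t\mapsto\int\zeta\,d\mu_t$ is nonincreasing. Letting $n\to\infty$, monotone convergence shows that $\mu_t(\mathbb R)\in[0,\infty]$ is nonincreasing.

Replacing $\kappa t$ by $-\kappa t$ shows that it is also nondecreasing. This proves (C1). As the mass is constant, $\mu_t$ is continuous against all bounded continuous functions. Moreover,
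$$\int(R^2+S^2)(t,x)\,dx\le4E_0\qquad\text{for every }t. \tag{19}$$

### Step 2. The singular part

Since $V=ka_2b_1$ on $\{a_1=0\}$, formula (12) and Lemma 3 give
$$\iint k(u)^2\,d\sigma_t^-\,dt=\iint_{\{a_1=0\}}\frac{2k^2a_2^2b_1^2}c\,d\xi\,d\eta=\iint_{\{a_1=0\}}\frac{2V^2}c\,d\xi\,d\eta=0 .$$
The same holds for $\sigma_t^+$. The singular part of $\mu_t$ is $\frac14(\sigma_t^-+\sigma_t^+)$, and $k$ vanishes exactly where $c'$ does. This proves (C3).

### Step 3. The equation

Put $v=(R-S)/2$ and $w=(R+S)/(2c)$. Almost everywhere in the $(\xi,\eta)$-plane,
$$\frac{2a_1a_2b_1^2}c=RJ,\qquad\frac{2b_1b_2a_1^2}c=SJ,\qquad2V(a_1b_2+a_2b_1)=cc'w^2J .$$
On $\{J>0\}$ these identities follow from (17). On $\{J=0\}$ both sides of each vanish; for the third this is Lemma 3.

Combine them with (8) and (13). For $\psi=U\cdot(\phi\circ P)$ we get
$$\psi_\xi X_\eta-\psi_\eta X_\xi=(u\phi_t+v\phi)J,\qquad\psi_\eta T_\xi-\psi_\xi T_\eta=(u\phi_x+w\phi)J .$$
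Both left-hand sides integrate to zero by (14). By (16), $u_t=v$ and $u_x=w$ as distributions.

For $\psi=\phi\circ P$ we get
$$\psi_\eta\,a_1a_2+\psi_\xi\,b_1b_2+2\psi V(a_1b_2+a_2b_1)=\big(-\phi_tv+c^2\phi_xw+cc'\phi w^2\big)J .$$
The left-hand side integrates to zero, by (14) for the pair $(a_1a_2,b_1b_2)$. By (16), this is exactly (2). In these uses of (16), integrability follows from (19).

### Step 4. Regularity in time

Fix $t$ and let $s\to t$. The continuity of $M_{12}$, together with (15) and (19), gives $R(s,\cdot)\rightharpoonup R(t,\cdot)$ weakly in $L^2$.

Given a bounded interval $I$ and $\varepsilon>0$, choose a compact set $K\subset I\setminus Z_t$ with $|I\setminus K|<\varepsilon$. The mass of a compact set is upper semicontinuous under weak convergence of measures, so
$$\limsup_{s\to t}\int_KR(s,x)^2\,dx\le\limsup_{s\to t}\nu_s^-(K)\le\nu_t^-(K)=\int_KR(t,x)^2\,dx .$$
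Hence $R(s,\cdot)\to R(t,\cdot)$ strongly in $L^2(K)$. For $1\le p<2$, Hölder's inequality and (19) give
$$\|R(s,\cdot)-R(t,\cdot)\|_{L^p(I\setminus K)}\le4\sqrt{E_0}\;\varepsilon^{1/p-1/2}.$$
Since $\varepsilon$ is arbitrary, $R$ is continuous in time with values in $L^p_{\rm loc}$. The same holds for $S$, and therefore for $v$ and $w$.

Test $u_t=v$ and $u_x=w$ against products $\chi(t)\varphi(x)$. By continuity in time we obtain, for *all* $s$ and $t$,
$$u(t,\cdot)-u(s,\cdot)=\int_s^tv(r,\cdot)\,dr,\qquad\partial_xu(t,\cdot)=w(t,\cdot)\qquad\text{in }L^p_{\rm loc}.$$
So $t\mapsto u(t,\cdot)$ is $C^1$ with derivative $v(t,\cdot)$, and $v(0,\cdot)=(R_0-S_0)/2=u_1$. At every time,
$$\tfrac12(u_t^2+c^2u_x^2)=\tfrac14(R^2+S^2).$$
This gives (C2), and with (19) the energy inequality in (B). Finally, $\|v(r,\cdot)\|_{L^2}\le\sqrt{2E_0}$ for every $r$, and Minkowski's inequality gives the Lipschitz bound in (A). The theorem is proved. ∎

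**Remark.** By (17) and Lemma 3, $2Va_2b_2=\frac{c'}{4c}RS(R+S)J$ almost everywhere. The two halves of (14) for the pair $(a_2^2,b_2^2)$ therefore refine (18) to
$$\partial_t\nu^\pm\pm\partial_x(c\,\nu^\pm)=\pm\frac{c'}{2c}RS(R+S).$$
These are the balance laws in the definition of a conservative solution in [BCZ]. Theorem 3 of that paper states that such a solution is unique when $c$ is smooth with bounded derivative and $(u_0,u_1)\in H^1\times L^2$. In that setting, the solution constructed here is the Bressan–Zheng solution. This remark is not used in the proof.

## References

[BCZ] A. Bressan, G. Chen and Q. Zhang, *Unique conservative solutions to a variational wave equation*, Arch. Ration. Mech. Anal. 217 (2015); arXiv:1411.2012.

[BZ] A. Bressan and Y. Zheng, *Conservative solutions to a nonlinear variational wave equation*, Comm. Math. Phys. 266 (2006), 471–497. Comparisons refer to the version arXiv:math/0502058.

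[D] V. Delgado, *Global solutions of the Cauchy problem for the (classical) coupled Maxwell–Dirac and other nonlinear Dirac equations in one space dimension*, Proc. Amer. Math. Soc. 69 (1978).

[GG] S. T. Galtung and K. Grunert, *Wave breaking for the nonlinear variational wave equation*, arXiv:2502.19889.

[GHZ] R. T. Glassey, J. K. Hunter and Y. Zheng, *Singularities of a variational wave equation*, J. Differential Equations 129 (1996).

[GR] K. Grunert and A. Reigstad, *A regularized system for the nonlinear variational wave equation*, arXiv:2008.13003.

[HR] H. Holden and X. Raynaud, *Global semigroup of conservative solutions of the nonlinear variational wave equation*, Arch. Ration. Mech. Anal. 201 (2011); arXiv:0910.5247.

[K] B. G. Konopelchenko, *Induced surfaces and their integrable dynamics*, Stud. Appl. Math. 96 (1996).

[Lee] J. M. Lee, *Global Lagrangian solutions of the Camassa–Holm equation*, arXiv:1710.05484.

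[Len] J. Lenells, *Weak geodesic flow and global solutions of the Hunter–Saxton equation*, Discrete Contin. Dyn. Syst. 18 (2007).
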